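\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Chord-arc curves in three-space]{Chord-arc curves in three-space\\ and their components in the BMO topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connectivity problem for chord-arc curves in dimension three, where curves can be knotted. We prove that the component of the straight line in the BMO topology consists exactly of the chord-arc curves that are images of a line under quasiconformal homeomorphisms of $\R^3$. Each of them can be straightened through uniformly chord-arc curves whose unit tangents move continuously even in $L^\infty$. The closed curves that are bi-Lipschitz images of smooth knots form one component for each oriented knot type. We also show that every bi-Lipschitz homeomorphism of $\R^3$ agrees on any given line with a composition of boundedly many maps that differ from the identity by a small Lipschitz map.
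\end{abstract}

\maketitle

\section{Introduction}

A curve is chord-arc if the length of each subarc is at most a constant times the distance between its endpoints. The chord-arc curves of the plane form an open subset $T_c$ of the BMO Teichm\"uller space of Astala and Zinsmeister \cite{AZ}. In the real-variable description of Coifman and Meyer \cite{CM}, two such curves are close if the tangent of one is obtained from the tangent of the other by turning it through an angle of small BMO norm (see also \cite{Ma,Se}). The basic global question is which curves can be reached from the line by a succession of such perturbations. This is the connectivity problem, which Wei and Matsuzaki \cite{WM} give as a motivation for their study of foliations and metrics on BMO Teichm\"uller spaces.

The real-variable description also makes sense in $\R^3$, with rotations in place of angles. There the answer must involve topology. A chord-arc curve may be knotted or wild, and even a topologically unknotted one may be out of reach of the line (Remark \ref{fox}). In this paper we determine the curves that can be reached: \emph{they are exactly the chord-arc curves that are quasiconformally unknotted} (Theorem \ref{main}). For closed curves that are bi-Lipschitz images of smooth knots, \emph{the oriented knot type is a complete invariant of the component} (Theorem \ref{knots}). No smallness of the chord-arc constant is assumed.

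The closest earlier results concern curves that are nearly straight on small scales. Components correspond to knot types in Sobolev classes of $C^1$ curves \cite[Theorem 3.9]{FSSM}. Curves with tangents in VMO can be smoothed by convolution \cite{Bl}, and the stability of knot types at low regularity is studied in \cite{BGRM,DeS}. A general chord-arc curve, however, can be tangled at infinitely many nested scales, and then it need not be a BMO limit of smooth curves. Undoing the tangles one scale after another takes infinitely many steps, so all scales have to be treated at once.

Section 2 contains the definitions and the facts from three-dimensional topology that we use. In Section 3, we show that a small BMO perturbation of a curve is induced by a bi-Lipschitz homeomorphism of $\R^3$ (Proposition \ref{stable}). This is the easy direction, and it is in the spirit of \cite{CM,Se}.

In Section 4, we smooth a bi-Lipschitz homeomorphism near a line at every scale, so that the image of the line stays nearly straight wherever it was nearly straight (Proposition \ref{family}). Uniform bounds come from the finiteness method of Carleson \cite{Ca} and Tukia and V\"ais\"al\"a \cite{TV1}. In Section 5, a stopping-time argument of corona type (cf.\ \cite{DS,DRS}) divides the scales into blocks, each of which can be undone in a bounded number of steps (Proposition \ref{block}).

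In Section 6, we undo all the blocks simultaneously (Theorem \ref{path}). The motion of a block distorts the deeper blocks by linear maps, and these would accumulate. We let each of them fade out within the next block, using cutoff functions of small BMO norm of the kind found in \cite{CR,GJ}. A consequence concerns the problem of factoring bi-Lipschitz maps into maps of small distortion. Such a factorization is known for diffeomorphisms of spheres \cite{FM}, and for general bi-Lipschitz maps off a set of small measure \cite{DRS}. We obtain it in $\R^3$ on any prescribed line, with no exceptional set (Corollary \ref{factor}). In Section 7, we restore the arc-length parametrization and prove the main theorems.

Our deformations use the third dimension, and we make no claim about the planar space $T_c$. Nor do we classify the components formed by curves that are not bi-Lipschitz images of smooth ones.

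\section{Preliminaries}

We write points of $\R^3$ as $x=(s,z)\in\R\times\R^2$, put $x_1=s$ and $e_1=(1,0)$, and identify $\R$ with the axis $\ell=\R\times\{0\}$. Intervals are bounded, and $f_I$ is the mean of $f$ over $I$. For $w\in L^\infty(\R,\R^3)$, we set
$$
m(w)=\inf_I |w_I| .
$$
A primitive of $w$ is a bi-Lipschitz embedding if and only if $m(w)>0$. We have $|w|\geq m(w)$ a.e.\ and $|m(w)-m(\tilde w)|\leq\|w-\tilde w\|_\infty$.

Let $\CA$ be the set of Lipschitz maps $\gamma:\R\to\R^3$ with $\gamma(0)=0$, $|\gamma'|=1$ a.e.\ and $m(\gamma')>0$. These are the chord-arc curves through $\infty$ parametrized by arc length, and $1/m(\gamma')$ is the chord-arc constant. For a measurable $\Theta:\R\to SO(3)$ and $\gamma,\tilde\gamma\in\CA$, we define
\begin{align*}
\|\Theta\|_*&=\sup_I\frac1{|I|^2}\int_I\int_I\|\Theta(s)-\Theta(t)\|\,ds\,dt,\\
d(\gamma,\tilde\gamma)&=\inf\{\|\Theta\|_*\mid \tilde\gamma'=\Theta\gamma'\}.
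\end{align*}
The pseudo-distance $d$ defines the \emph{BMO topology} on $\CA$. Using the shortest rotation from $\gamma'(s)$ to $\tilde\gamma'(s)$, we get $d(\gamma,\tilde\gamma)\leq2\|\gamma'-\tilde\gamma'\|_\infty$.

We use the following known results. In (T4) and (T5), $\Pi$ is a compact round solid cylinder with axis $\Pi\cap\ell$.

\begin{itemize}
\item[(T1)] (Moise, Munkres \cite{Mu}; see \cite[Theorem 4.6]{Pa}.) Let $h:V\to V'$ be a homeomorphism between open subsets of $\R^3$ that is a diffeomorphism near a relatively closed set $D$. For any positive continuous function $\varepsilon$ on $V$, there is a diffeomorphism $\tilde h:V\to V'$ with $|\tilde h-h|<\varepsilon$ and $\tilde h=h$ on $D$.
\item[(T2)] (Edwards--Kirby \cite[Theorem 5.1]{EK}.) Let $U\subset\R^3$ be open, $X\subset U$ compact, and $D\subset U$ relatively closed with a neighborhood $V$ in $U$. Let $e:U\to\R^3$ be an embedding that is the identity on $V$ and is sufficiently close to the inclusion. Then there is a homeomorphism $k$ compactly supported in $U$, depending continuously on $e$, that equals $e$ on $X$ and the identity on $D$.
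\item[(T3)] (Shapiro--Whitehead \cite{SW}.) If two disjoint simple closed curves on the boundary of an orientable $3$-manifold are freely homotopic in it and not null-homotopic, then they bound a properly embedded annulus.
\item[(T4)] (Alexander's theorem and Smale \cite{Sm}.) Suppose that a smooth embedding of a neighborhood of $\partial\Pi$ into $\R^3$ sends the inner side of $\partial\Pi$ to the bounded side of its image. Then it agrees near $\partial\Pi$ with a smooth embedding of $\Pi$.
\item[(T5)] (Hatcher \cite[Theorem and Appendix]{Ha}, Palais \cite{Pal}.) The group of diffeomorphisms compactly supported in the interior of $\Pi$ is weakly contractible. So is the space of smooth unknotted proper embeddings of the axis in $\Pi$ that are the inclusion near its ends. Restriction is a fibration from the former onto the latter.
\end{itemize}

\section{Small BMO perturbations are ambient}

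In this section, we show that the ambient bi-Lipschitz type of a curve is constant on each component of $\CA$.

\begin{proposition}\label{stable}
For every $L$ there is $\varepsilon>0$ with the following property. If $\gamma\in\CA$ has chord-arc constant at most $L$ and $d(\gamma,\tilde\gamma)<\varepsilon$, then $\tilde\gamma=E\circ\gamma$ for a bi-Lipschitz homeomorphism $E$ of $\R^3$.
\end{proposition}

\begin{proof}
Let $\tilde\gamma'=\Theta\gamma'$ with $\|\Theta\|_*<\varepsilon$. Extend $\gamma^{-1}$ to an $L$-Lipschitz function $\pi:\R^3\to\R$, and put $y(x)=|x-\gamma(\pi(x))|$. Take a smooth $\phi\geq0$ of integral $1$ supported in $[-1,1]$, and define
$$
\langle f\rangle_x=\int f(\pi(x)+y(x)t)\phi(t)\,dt,\qquad
E(x)=\langle\tilde\gamma\rangle_x+\langle\Theta\rangle_x\,(x-\langle\gamma\rangle_x).
$$
Then $E\circ\gamma=\tilde\gamma$. The map $x\mapsto x-\langle\gamma\rangle_x$ is Lipschitz and is bounded by $2y(x)$.

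Given $x\neq x'$, let $I$ be the smallest interval containing their two averaging intervals. The matrix $B=\Theta_I$ is within $\varepsilon$ of a rotation, and $\int_I\|\Theta-B\|\leq\varepsilon|I|$. Hence, for a suitable $b\in\R^3$, the function $g=\tilde\gamma-B\gamma-b$ satisfies $|g|\leq\varepsilon|I|$ on $I$. The error
$$
e(x)=E(x)-Bx-b=\langle g\rangle_x+\langle\Theta-B\rangle_x\,(x-\langle\gamma\rangle_x)
$$
is therefore at most $C\varepsilon|I|$ at $x$ and at $x'$, where $C=C(L)$. If $|x-x'|\geq\min(y(x),y(x'))$, then $|I|\leq C|x-x'|$, and so $|e(x)-e(x')|\leq C\varepsilon|x-x'|$. Otherwise $y(x)$, $y(x')$ and $|I|$ are comparable, and the same estimate follows by differentiating the kernel. Thus $E$ is $(1+C\varepsilon)$-bi-Lipschitz for small $\varepsilon$. It is onto by invariance of domain.
\end{proof}

The ambient bi-Lipschitz equivalence classes in $\CA$ are thus open, and hence also closed.

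\section{Smoothing of a bi-Lipschitz map along a line}

In Sections 4--6, $F_0$ is an $L_0$-bi-Lipschitz homeomorphism of $\R^3$ and $\gamma=F_0|_\ell$. We do not assume $|\gamma'|=1$. Constants depend only on $L_0$ unless we say otherwise.

Let $X$ be a dyadic cube, or a dyadic interval of $\ell$, with side $r$ and lowest corner $x_X$. Choose $n_X\in\Z^3$ nearest to $F_0(x_X)/r$. The \emph{normalization} at $X$ of a map $f$ is $x\mapsto f(x_X+rx)/r-n_X$. If $X$ and $X'$ have comparable sides and distance $O(r)$, the two normalizations differ by similarities from a finite set. A family of maps attached to cubes or intervals is of \emph{finite type} if the normalizations lie in a finite set depending only on $L_0$. A choice determined by data of finite type is always made once for each normalized datum, so that the result is again of finite type.

The Whitney cubes are the maximal closed dyadic cubes $Q$ with $\operatorname{dist}(Q,\ell)\geq10\operatorname{diam}Q$.

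\begin{lemma}\label{finite}
There is an $L$-bi-Lipschitz homeomorphism $F$ of $\R^3$ with $F|_\ell=\gamma$ that is a diffeomorphism off $\ell$ and whose restrictions to the Whitney cubes are of finite type. Here $L=L(L_0)$.
\end{lemma}

\begin{proof}
Color the Whitney cubes with a fixed number $p$ of colors so that the cubes $3Q$ of each color are disjoint. Fix $2>\mu_1>\dots>\mu_p>1$, and let $U_j$ be the union of the interiors of $\mu_jQ$ over the cubes of color at most $j$, with $U_0=\emptyset$. We construct $F_j=F_{j-1}\circ k_j$ with two properties. First, $k_j$ is supported in the cubes $3Q$ of color $j$, and its restrictions to them, rescaled to unit size, lie in a compact set of homeomorphisms. Second, the restrictions of $F_j$ to the cubes forming $U_j$ are diffeomorphisms of finite type.

Suppose that $F_j$ is given, and let $Q$ have color $j+1$. We work in normalized coordinates. By the first property, $f=F_j|_{3Q}$ lies in a compact set of embeddings. By the second, there are finitely many possibilities for the arrangement of the colored cubes near $Q$ and for $f|_{U_j\cap3Q}$. Fix one possibility, and let $\mathcal F$ be the corresponding compact set of embeddings. Let $D\subset U_j$ be the union of the cubes $\mu_{j+1}Q'$ of color at most $j$.

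Let $h\in\mathcal F$. For $f$ in a small compact neighborhood of $h$ in $\mathcal F$, we apply (T2) to $f^{-1}h$ on the interior of $\frac52Q$. This gives $k$, continuous in $f$ and fixing $D$, with $f\circ k=h$ on $2Q$. Next apply (T1) to $h$ on the interior of $2Q$, with an error tending to $0$ at the boundary. This gives $k'$, supported in $2Q$ and fixing $D$, such that $h\circ k'$ is a diffeomorphism inside $2Q$. Finitely many of these neighborhoods cover $\mathcal F$. We choose one containing $f$ and put $k_{j+1}=k\circ k'$ on $3Q$. Both properties persist.

Let $F=F_p$. The derivatives of $F$ off $\ell$ and of $F^{-1}$ off $\gamma(\R)$ are uniformly bounded. Since almost every segment misses these two curves, $F$ is bi-Lipschitz.
\end{proof}

We fix this $F$ and put $\eta=1/(100L)$. Given $\epsilon>0$, we say that $\gamma$ is \emph{flat at $(s,y)$ with slope $v$} if
$$
|\gamma(t)-\gamma(s)-(t-s)v|\leq\epsilon y\qquad(|t-s|\leq y).
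$$

\begin{proposition}\label{family}
There are constants $K\geq L$ and $0<\epsilon\leq\eta$, and $K$-bi-Lipschitz homeomorphisms $H_y=H(\cdot,y)$ of $\R^3$ for $y\geq0$, such that:
\begin{itemize}
\item[(H1)] $H_0=F$ and $|H_y-H_{y'}|\leq K|y-y'|$;
\item[(H2)] $H$ is smooth for $y>0$, and the derivative of $D_xH$ in $(x,y)$ is bounded by $K/y$;
\item[(H3)] $|H_y-F|\leq\eta y$;
\item[(H4)] if $\gamma$ is flat at $(s,y)$ with slope $v$, then $|\partial_1H_y(s,0)-v|\leq\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta$ be a sufficiently small negative power of $2$, depending on $L$. For a dyadic interval $I$, let $a_I$ be its midpoint. We call $I$ \emph{straight} if there is an affine map $\beta_I(s)=p_I+(s-a_I)v_I$ with
$$
p_I\in\theta^3|I|\Z^3,\qquad v_I\in\theta^3\Z^3,\qquad|\gamma-\beta_I|\leq20\theta^3|I|\ \text{ on }9I.
$$
We fix one such map. These maps are of finite type, and $1/(2L)\leq|v_I|\leq2L$.

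\medskip
\emph{Step 1: caps.} Let $r=|I|$ and $\Delta_I=\{a_I\}\times\{|z|\leq\theta r/2\}$. We construct a smooth embedding $f_I$ of a neighborhood of $\Delta_I$, equal to $F$ near $\partial\Delta_I$, that maps the open disk into
\begin{equation}\label{cap}
F(\{|s-a_I|<r/8,\ |z|<\theta r/2\}).
\end{equation}
If $I$ is straight, we also require that $f_I=\beta_I$ on $\ell$ near $a_I$, and that the \emph{cap} $f_I(\Delta_I)$ meet the line $\beta_I(\R)$ only at $p_I$.

It suffices to do this, with $r/9$ in place of $r/8$, for one representative of each normalized pair consisting of $\beta_I$ (if any) and the restriction of $F$ to $\{|s-a_I|\leq r,\ \theta^2r\leq|z|\leq r\}$. Indeed, if $\tilde F$ has the same restriction, then $\tilde F^{-1}F$ is the identity on that set and moves the points of the inner cylinder by at most $2L^2\theta^2r$. So the same cap serves for $\tilde F$, and the maps $f_I$ will be of finite type.

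If $I$ is not straight, (T1) gives $f_I$. Let $I$ be straight, and put
$$
V=F(\{|s-a_I|<r/9,\ |z|\leq\theta r/2\}).
$$
This is a smooth manifold with boundary. If $\beta_I(s)$ is within $\theta r$ of $V$, then $|s-a_I|<r$. For $|s-a_I|\leq r$, the point $F^{-1}\beta_I(s)$ is within $20L\theta^3r$ of $(s,0)$. It follows that $c=F(\partial\Delta_I)$ has linking number $\pm1$ with the line. It also follows that the closed $\theta^3r$-neighborhood $\mathcal N$ of the line misses $\partial V$ and misses the annulus $F(\{a_I\}\times\{\theta^2r\leq|z|\leq\theta r/2\})$.

The inner boundary of this annulus lies in the round ball of radius $2L\theta^2r$ about $p_I$, and this ball is contained in $V$. In the ball minus $\operatorname{int}\mathcal N$, loops are classified by their linking numbers. Hence $c$ is homotopic in $V\setminus\operatorname{int}\mathcal N$ to the meridian of $\mathcal N$ centered at $p_I$. By (T3), these two curves bound an embedded annulus. Adding the flat meridian disk of $\mathcal N$ and adjusting collars, we obtain a smooth disk in $V$ that agrees with $F(\Delta_I)$ near $c$ and meets the line once, transversally, at $p_I$. Both $\partial_1F$ along $c$ and $v_I$ at $p_I$ point to the side of this disk that contains the right end of $V$. A parametrization of the disk and of a tubular neighborhood of it now gives $f_I$.

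\medskip
\emph{Step 2: filling the tube.} For each $r\in2^{\Z}$, we define a diffeomorphism $F^r$ of $\R^3$. Near $\{|z|\geq\theta r\}$ it equals $F$. For each dyadic $I$ of length $r$ or $2r$, near the plane $\{s=a_I\}$ it equals $f_I$ extended by $F$. Consecutive midpoints $a_I<a_{I'}$ of such intervals are at distance $r/2$ or $r$, so the caps are disjoint by \eqref{cap}. Hence we have an embedding near the boundary of $\Pi=[a_I,a_{I'}]\times\{|z|\leq\theta r\}$. The image of $\partial\Pi$ bounds a ball
\begin{equation}\label{ball}
B\subset F(\{a_I-|I|/8\leq s\leq a_{I'}+|I'|/8,\ |z|\leq\theta r\}),
\end{equation}
and (T4) extends the embedding over $\Pi$. The resulting map $F^r$ is a proper local diffeomorphism of $\R^3$, and therefore a diffeomorphism.

If $I$ and $I'$ are both straight, we choose the extension more carefully. Let $b=\psi\beta_I+(1-\psi)\beta_{I'}$, where $\psi$ is a standard smooth cutoff equal to $1$ for $s\leq a_I+|I|/7$ and to $0$ for $s\geq a_{I'}-|I'|/7$. Then $b'=v_I+O(\theta^3)$, so $b(\R)$ is a graph over a line and is unknotted. By \eqref{ball}, $b(s)\in B$ is possible only for $a_I-|I|/7<s<a_{I'}+|I'|/7$. On this range, $F^{-1}b(s)=(s,0)+O(\theta^3r)$. Hence $b$ can meet $\partial B$ only in a cap, and by \eqref{cap} only where $b$ is the affine map of that cap. Thus $b(\R)\cap B=b([a_I,a_{I'}])$. A connected summand of the unknot is trivial, so this arc is unknotted in $B$. By (T5), we may take $F^r=b$ on the axis of $\Pi$.

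\medskip
\emph{Step 3: isotopies.} Now let $I,I'$ be adjacent dyadic intervals of length $r$, and let $\Pi=[a_I,a_{I'}]\times\{|z|\leq\theta r\}$. The maps $F^r$ and $F^{r/2}$ agree near $\partial\Pi$. By (T5), there is a smooth isotopy $g_t$, compactly supported in the interior of $\Pi$, from the identity to $(F^r)^{-1}F^{r/2}$.

Suppose that all dyadic intervals of length $r/2$, $r$ or $2r$ with midpoint in $[a_I,a_{I'}]$ are straight. Then the arcs $b_t=(1-t)F^r+tF^{r/2}$, defined on the axis of $\Pi$, satisfy $b_t'=v_I+O(\theta^3)$ and $b_t=\gamma+O(\theta^3r)$. They equal $\beta_I$ or $\beta_{I'}$ within $r/7$ of the ends. As in Step 2, they are properly embedded in $F^r(\Pi)$. The two paths $(F^r)^{-1}b_t$ and $g_t|_\ell$ of unknotted arcs have the same endpoints. By (T5), they are homotopic with fixed endpoints and the homotopy lifts. In this case, we therefore choose $g_t$ so that $F^rg_t=b_t$ on the axis.

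\medskip
For $r/2\leq\theta y\leq r$, we put $H_y=F^r\circ g_{\omega(\theta y/r)}$ on each $\Pi$ and $H_y=F$ elsewhere. Here $\omega:[1/2,1]\to[0,1]$ is a fixed smooth function equal to $1$ near $1/2$ and to $0$ near $1$. All the choices are of finite type, and $|D^2F|\leq C/|z|$. This gives the bounds on the derivatives of $H$ and of $H_y^{-1}$. By \eqref{ball}, $|H_y-F|\leq2Lr\leq4L\theta y$. Thus (H1)--(H3) hold.

Finally, put $\epsilon=\theta^4/2$, and let $\gamma$ be flat at $(s,y)$ with slope $v$. Rounding the coefficients of $t\mapsto\gamma(s)+(t-s)v$, we see that all dyadic intervals of length $r/2$, $r$ or $2r$ with midpoint within $r$ of $s$ are straight. Near $s$, their maps $\beta_I$ differ from this affine map by $O(\theta^3r)$ and have slopes $v+O(\theta^3)$. On the axis, $H_y$ is a convex combination of them, and the coefficients have derivatives $O(1/r)$. This gives (H4).
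\end{proof}

\section{Stopping times and retraction of one block}

In this section and the next, $\delta>0$ is a small parameter. \emph{The constants $C$ and the constants in $O(\cdot)$ do not depend on $\delta$.} We also fix a top scale $Y\in2^{\Z}$, on which no constant depends.

All dyadic intervals of length $Y$ are \emph{stopping intervals}. If $S$ is a stopping interval, then so are the maximal dyadic $S'\subset S$ with $|\gamma'_{S'}-\gamma'_S|>\epsilon/16$. The orthogonality of martingale differences gives, for every interval $I$,
\begin{equation}\label{packing}
\sum_{S\subset I}|S|\leq C|I| .
\end{equation}
For $0<y\leq Y$ and $\Lambda\geq1$, we call $(s,y)$ \emph{$\Lambda$-calm} if no stopping interval of length at least $y/\Lambda$ has an endpoint within $\Lambda y$ of $s$. We put $\Lambda_0=64L/\epsilon$.

\begin{lemma}\label{calm}
{\rm(a)} Suppose that $(s,y)$ is $\Lambda_0$-calm for all $y\in(y_1,y_2]$. Then there is $v$ with $|v|\geq1/L$ such that, for all these $y$, $\gamma$ is flat with slope $v$ at every $(t,y')$ with $|t-s|\leq y/2$ and $|y'-y|\leq y/2$.

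{\rm(b)} For every interval $I$, the points of $I\times(0,\min(|I|,Y)]$ that are not $\Lambda$-calm have measure at most $C(\Lambda)|I|$ with respect to $ds\,dy/y$.
\end{lemma}

\begin{proof}
(a) Let $S$ be the shortest stopping interval of length at least $y/\Lambda_0$ that contains $s$. It does not depend on $y\in(y_1,y_2]$, because $(s,\Lambda_0|S'|)$ is not $\Lambda_0$-calm for a stopping interval $S'\ni s$. Put $v=\gamma'_S$. Let $J\subset[s-2y,s+2y]$ be dyadic with $y/\Lambda_0\leq|J|<2y/\Lambda_0$. By calmness, $S$ is the shortest stopping interval containing $J$, so $|\gamma'_J-v|\leq\epsilon/16$. Adding over such intervals, we get
$$
|\gamma(t)-\gamma(s)-(t-s)v|\leq\frac{\epsilon y}{8}+\frac{8Ly}{\Lambda_0}=\frac{\epsilon y}4\qquad(|t-s|\leq2y).
$$
This implies the assertion.

(b) An endpoint of $S$ contributes at most $2\Lambda\min(\Lambda|S|,|I|)$, and it contributes only if it lies in $(2\Lambda+1)I$. The intervals with $|S|\leq|I|$ are summed by \eqref{packing}. Distinct endpoints of longer intervals are $|I|$-separated, so at most $2\Lambda+2$ of them contribute.
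\end{proof}

A \emph{scale function} is a $\delta$-Lipschitz function $\rho:\R\to[0,Y]$. We set
$$
H_\rho(x)=H(x,\rho(x_1)),\qquad u_\rho=H_\rho|_\ell .
$$
Where $\rho>0$, we also set
$$
\widehat H_\rho(x)=(D_xH)(x,\rho(x_1)),\qquad\tau_\rho(s)=\widehat H_\rho(s,0)e_1 .
$$
By (H1), $H_\rho$ is a $2K$-bi-Lipschitz homeomorphism for small $\delta$. Almost everywhere on $\{\rho>0\}$, we have $u_\rho'=\tau_\rho+O(\delta)$ and $|\tau_\rho'|\leq C/\rho$. Almost everywhere on $\{\rho=0\}$, we have $u'_\rho=\gamma'$. An interval $I$ is \emph{$\rho$-short} if $|I|<\delta\inf_I\rho$.

Put $\Lambda_1=\Lambda_0+1/\delta$. Let $d_\rho(s)$ be the supremum of those $y\leq\rho(s)$ for which $(s,y)$ is not $\Lambda_1$-calm, or $0$ if there are none. We define a new scale function by
$$
\rho^+(s)=\min\Big\{\rho(s)/4,\ \inf_t\big(d_\rho(t)+\delta|s-t|\big)\Big\},
$$
and we put $\rho^{(0)}=\rho$ and $\rho^{(n+1)}=(\rho^{(n)})^+$.

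\begin{lemma}\label{step}
{\rm(a)} Every convex combination $c$ of $u_{\rho^+}$ and $u_{\rho/4}$ satisfies $m(c')\geq1/(2K)$. On $\{\rho^+>0\}$, every convex combination of $\tau_{\rho^+}$ and $\tau_{\rho/4}$ has length at least $1/(2K)$.

{\rm(b)} If $I$ is not $\rho$-short, then $|I\cap\{\rho^{(N)}>0\}|\leq C(\delta)|I|/N$ for all $N\geq1$.
\end{lemma}

\begin{proof}
(a) The two curves agree outside $D=\{\rho^+<\rho/4\}$. Let $s\in D$ and $\rho^+(s)<y\leq\rho(s)/4$. There is $t$ with $d_\rho(t)+\delta|s-t|<y$. Then $d_\rho(t)<y\leq\rho(s)-y\leq\rho(t)$, so $(t,y)$ is $\Lambda_1$-calm. Since $|s-t|<y/\delta$, the point $(s,y)$ is $\Lambda_0$-calm. Let $v=v(s)$ be given by Lemma \ref{calm}(a).

By (H4), $\tau_{\rho/4}(s)$ is within $\eta$ of $v$, and so is $\tau_{\rho^+}(s)$ if $\rho^+(s)>0$. This proves the second assertion. If $\rho^+(s)=0$ and $\gamma'(s)$ exists, flatness at all small scales gives $|\gamma'(s)-v|\leq\epsilon$. Hence $\|u'_{\rho^+}-u'_{\rho/4}\|_\infty\leq3\eta$ for small $\delta$.

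If an interval $I$ misses $D$, then $c=u_{\rho/4}$ on $I$ and $|c'_I|\geq1/(2K)$. Otherwise take $s\in I\cap D$ and $y=\rho(s)/4$. If $|I|\geq y/2$, then $|c-\gamma|\leq3\eta|I|$ on $I$ by (H3), so $|c'_I|\geq1/L-6\eta$. If $|I|<y/2$, then Lemma \ref{calm}(a) and (H4) give $|u'_{\rho/4}-v(s)|\leq2\eta$ a.e.\ on $I$, so $|c'_I|\geq1/L-5\eta$.

(b) Let $\rho^{(N)}(s)>0$. For each $n<N$, we have $d_{\rho^{(n)}}(s)\geq\rho^{(n+1)}(s)$. So there is $y_n\in(\rho^{(n+1)}(s)/2,\rho^{(n)}(s)]$ such that $(s,y_n)$ is not $\Lambda_1$-calm. Then $(s,y)$ is not $2\Lambda_1$-calm for $y_n/2\leq y\leq y_n$. Since $y_{n+2}<y_n/2$, these values of $y$ have measure at least $(N/2)\log2$ with respect to $dy/y$. As $\rho\leq2|I|/\delta$ on $I$, we conclude by Lemma \ref{calm}(b) applied to $(2/\delta)I$.
\end{proof}

\begin{lemma}\label{cutoff}
There is $N=N(\delta)$ such that, for every scale function $\rho$, there is $\chi:\R\to[0,1]$ with the following properties. It equals $1$ on $\{\rho^{(N)}>0\}$, the set $\Omega=\{\chi>0\}$ is open, and for every interval $I$:
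\begin{itemize}
\item[(i)] $\chi_I\leq\inf_I\chi+\delta$;
\item[(ii)] if $|I\cap\Omega|>\delta|I|$, then $I$ is $\rho$-short.
\end{itemize}
In particular, the components of $\Omega$ are $\rho$-short intervals.
\end{lemma}

\begin{proof}
Let $Z=\{\rho^{(N)}>0\}$. If $Z$ is empty, take $\chi=0$. Otherwise let $h$ be the uncentered maximal function of the indicator of $Z$. By Coifman and Rochberg \cite{CR}, $(h^{1/2})_I\leq C_0h(s)^{1/2}$ for all $s\in\bar I$, where $C_0$ is absolute. Put
$$
\chi=\max(0,1+\alpha\log h),\qquad\alpha=\delta/(2C_0).
$$
Then $\chi=1$ on $Z$, and $\Omega$ is open. Since $\chi(t)-\chi(s)\leq2\alpha(h(t)/h(s))^{1/2}$, we have (i).

If $|I\cap\Omega|>\delta|I|$, then $h>\delta'=\delta^2e^{-1/\alpha}/C_0^2$ on $\bar I$. Take a minimal finite cover of $\bar I$ by open intervals in which $Z$ has density greater than $\delta'$. Their union is an interval in which $Z$ has density greater than $\delta'/2$. For large $N$, it is $\rho$-short by Lemma \ref{step}(b), and hence so is $I$.
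\end{proof}

We fix this $N$. The next proposition undoes the block of scales from $\rho$ down to a little below $\rho^{(N)}$, while carrying along a tube that contains all the finer structure.

\begin{proposition}\label{block}
There are $R=R(\delta)\geq1$ and $M=M(\delta)$ with the following property. For a scale function $\rho$, put
$$
\sigma=\rho^{(N)}/R,\qquad\mathcal T=\{(s,z)\mid|z|\leq4K^2\sigma(s)\}.
$$
For $0\leq i\leq M$, there are $C$-bi-Lipschitz embeddings $G_i:\mathcal T\to\R^3$, with cores $c_i=G_i|_\ell$, and matrix functions $\widehat G_i$ on $\mathcal T\cap\{\sigma>0\}$ with $\|\widehat G_i^{\pm1}\|\leq C$, such that:
\begin{itemize}
\item[(G1)] $G_0=H_\sigma$, $\widehat G_0=\widehat H_\sigma$, $c_M=u_\rho$, and $\widehat G_M(s,0)e_1=\tau_\rho(s)$;
\item[(G2)] $|c_i-u_\rho|\leq K\rho$, $|c_{i+1}-c_i|\leq\delta\rho$, $c'_{i+1}-c'_i=O(\delta)$, and $\widehat G_{i+1}-\widehat G_i=O(\delta)$;
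\item[(G3)] if $x,x'\in\mathcal T$, $\sigma(x_1)>0$ and $q=|x'-x|/\sigma(x_1)\leq1$, then $\widehat G_i(x')-\widehat G_i(x)=O(q)$ and
$$
G_i(x')-G_i(x)=\widehat G_i(x)(x'-x)+O(\delta+q)|x'-x| .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $\rho^*=\rho^{(N)}$. The sequence begins with the maps $H_{a\sigma}$ and the matrices $\widehat H_{a\sigma}$, where $a$ increases from $1$ to $R$ by factors of at most $1+\delta/K$. For these, the required properties follow from (H1) and (H2). The last core is $u_{\rho^*}$.

From there we continue with curves only. For $n=N-1,\dots,0$, we pass linearly from $u_{\rho^{(n+1)}}$ to $u_{\rho^{(n)}/4}$, and then through the curves $u_{a\rho^{(n)}}$ with $1/4\leq a\leq1$. To each of these curves we attach the corresponding $\tau$, or convex combination of two $\tau$'s, on $\{\rho^*>0\}$. Sampling the parameters finely gives curves $c^0=u_{\rho^*},\dots,c^{M'}=u_\rho$ and vector functions $\tau^0,\dots,\tau^{M'}$. The number $M'=M'(\delta)$ does not depend on $R$. The curves satisfy (G2), and they are $2K$-bi-Lipschitz by Lemma \ref{step}(a). On $\{\rho^*>0\}$, we have
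\begin{gather*}
C^{-1}\leq|\tau^k|\leq C,\qquad(c^k)'=\tau^k+O(\delta),\\
\tau^{k+1}-\tau^k=O(\delta),\qquad|(\tau^k)'|\leq C/\rho^* .
\end{gather*}

Put $B^0(s)=\widehat H_{\rho^*}(s,0)$. We obtain $B^{k+1}$ from $B^k$ by multiplying on the left by the shortest rotation from the direction of $\tau^k$ to that of $\tau^{k+1}$, and by the scalar $|\tau^{k+1}|/|\tau^k|$. Then $B^ke_1=\tau^k$ and $B^{k+1}-B^k=O(\delta)$. Moreover, $B^k$ is $|\tau^k|/|\tau^0|$ times a product of $k$ rotations and $B^0$. Hence
$$
\|(B^k)^{\pm1}\|\leq C,\qquad\|(B^k)'\|\leq C(M'+1)/\rho^* .
$$
We now choose $R=(M'+1)/\delta^2$, so that $\|(B^k)'\|\leq C\delta^2/\sigma$. The sequence continues, for $k=0,\dots,M'$, with
$$
G(s,z)=c^k(s)+B^k(s)(0,z),\qquad\widehat G(s,z)=B^k(s),
$$
where $G(s,0)=c^k(s)$ if $\sigma(s)=0$. At the junction of the two parts, the cores agree and the matrices differ by $O(1/R)$, by (H2).

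Let $x=(s,z)$ and $x'=(s',z')$ lie in $\mathcal T$. If $\sigma(s)>0$ and $|s'-s|\leq\sigma(s)/\delta$, then $\sigma$ is comparable to $\sigma(s)$ between $s$ and $s'$, and the estimates above give
$$
G(x')-G(x)=B^k(s)(x'-x)+O(\delta)|x'-x| .
$$
This and the bound on $(B^k)'$ prove (G3). If instead $|s'-s|\geq\max(\sigma(s),\sigma(s'))/\delta$, then $|z|+|z'|=O(\delta)|s'-s|$, and
$$
G(x')-G(x)=c^k(s')-c^k(s)+O(\delta)|s'-s| .
$$
The two cases together show that $G$ is $C$-bi-Lipschitz.
\end{proof}

\section{Simultaneous retraction of all blocks}

In this section, we deform $\gamma$ to a line. The first lemma will be used to fade out the linear distortion caused by a block. It matters that its constants do not depend on $M$.

\begin{lemma}\label{fade}
Let $A_0=\Id,A_1,\dots,A_M$ be $3\times3$ matrices with $\|A_i^{\pm1}\|=O(1)$ and $A_{i+1}-A_i=O(\delta)$. For small $\delta$, there are $C$-Lipschitz paths $P_i:[0,1]\to GL(3,\R)$ from $P_i(0)=A_i$ to $P_i(1)=\Id$ such that $\|P_i^{\pm1}\|\leq C$, $P_0\equiv\Id$ and $P_{i+1}-P_i=O(\delta)$.
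\end{lemma}

\begin{proof}
Write $A_i=O_iS_i$, with $O_i\in SO(3)$ and $S_i$ positive definite. Lift the $O_i$ to unit quaternions $q_i$ with $q_0=1$ and steps $O(\delta)$, and join them by geodesics. Consider each excursion of this path into the spherical ball of radius $1/5$ about $-1$ that enters the concentric ball of radius $1/10$. It has length at least $1/10$. Replace it by a shortest path on the boundary sphere with the same endpoints, traversed at proportional speed. An unfinished last excursion is replaced by a constant path.

This gives points $\tilde q_i$ with $\tilde q_0=1$ and steps $O(\delta)$, at distance at least $1/10$ from $-1$ and at most $2/5$ from $q_i$. Let $O_i(t)$ be the rotation given by the geodesic from $q_i$ to $\tilde q_i$ for $t\leq1/2$, and by the geodesic from $\tilde q_i$ to $1$ for $t\geq1/2$. Both geodesics are Lipschitz functions of their endpoints in these ranges. We take $P_i(t)=O_i(t)((1-t)S_i+t\,\Id)$.
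\end{proof}

\begin{theorem}\label{path}
Let $\gamma$ be the restriction to $\ell$ of an $L_0$-bi-Lipschitz homeomorphism of $\R^3$. There is a path $(w_t)_{0\leq t\leq1}$ in $L^\infty(\R,\R^3)$ from $\gamma'$ to the constant $e_1$ such that
$$
\|w_t\|_\infty\leq C_1,\qquad m(w_t)\geq1/C_1,\qquad\|w_t-w_{t'}\|_\infty\leq C_1|t-t'| ,
$$
where $C_1$ depends only on $L_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the blocks.} Put $\rho_0\equiv Y$, $\rho_{j+1}=\rho_j^{(N)}/R$ and $Z_j=\{\rho_j>0\}$. Applied to $\rho_j$, Lemma \ref{cutoff} gives $\chi_j$ and $\Omega_j$, and Proposition \ref{block} gives $G_{j,i}$, $\widehat G_{j,i}$ and $c_{j,i}$. We have
$$
Z_j\supset\Omega_j\supset\{\chi_j=1\}\supset Z_{j+1}.
$$
Since $\rho_j\to0$ uniformly, $\bigcap_j\Omega_j$ has density at most $\delta$ in every interval. Hence it is a null set.

For $j\geq1$, let $b_{j,i}=H_{\rho_j}^{-1}\circ c_{j,i}$. By (G2), $|b_{j,i}(s)-(s,0)|\leq2K^2\rho_j(s)$, so $b_{j,i}$ takes values in the domain of $G_{j-1,i}$. We define
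\begin{align*}
W_{j,i}&=(G_{j-1,i}\circ b_{j,i})',\\
A_{j,i}(s)&=\widehat G_{j-1,i}(b_{j,i}(s))\,\widehat H_{\rho_j}(b_{j,i}(s))^{-1}\qquad(s\in Z_j).
\end{align*}
These have the following properties.
\begin{itemize}
\item[(a)] $\|W_{j,i}\|_\infty\leq C$ and $m(W_{j,i})\geq1/C$.
\item[(b)] $W_{j,i}=c'_{j-1,i}$ a.e.\ off $Z_j$, and $W_{j,i}=A_{j,i}c'_{j,i}+O(\delta)$ a.e.\ on $Z_j$.
\item[(c)] $A_{j,0}=\Id$, $\|A_{j,i}^{\pm1}\|\leq C$ and $A_{j,i+1}-A_{j,i}=O(\delta)$. The oscillation of $A_{j,i}$ on a $\rho_j$-short interval is $O(\delta)$.
\end{itemize}
Indeed, (a) holds because $G_{j-1,i}\circ b_{j,i}$ is a composition of three $C$-bi-Lipschitz maps. The first part of (b) holds because $b_{j,i}(s)=(s,0)$ off $Z_j$. The second follows from (G3) for $G_{j-1,i}$ and for $G_{j-1,0}=H_{\rho_j}$. Property (c) follows from (G1)--(G3), since $|b_{j,i+1}-b_{j,i}|\leq2K\delta\rho_j$. From (b), (c) and (G2), we also get $W_{j,i+1}-W_{j,i}=O(\delta)$.

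\medskip
\emph{Step 2: gluing.} For each $j\geq1$ and each component $J$ of $\Omega_j$, choose $s_J\in J$. Components are always labeled by their level $j$. Apply Lemma \ref{fade} to the matrices $A_{j,i}(s_J)$ to obtain paths $P_{J,i}$. For $0\leq i\leq M$, we define almost everywhere
$$
w^i=\begin{cases}
W_{1,i}&\text{on }\R\setminus\Omega_1,\\
P_{J,i}(\chi_j)\,W_{j+1,i}&\text{on }J\setminus\Omega_{j+1}.
\end{cases}
$$
Then $\|w^i\|_\infty\leq C$ and $w^{i+1}-w^i=O(\delta)$. Moreover, $w^0=\gamma'$, because $P_{J,0}\equiv\Id$ and $W_{j+1,0}=u'_{\rho_{j+2}}=\gamma'$ a.e.\ off $\Omega_{j+1}$.

We claim that $m(w^i)\geq1/C$. Given $I$, let $j\geq0$ be the least index with $|I\cap\Omega_{j+1}|\leq\delta|I|$. By (a), it suffices to find a constant matrix $A$ with $\|A^{-1}\|\leq C$ and
\begin{equation}\label{mean}
\frac1{|I|}\int_I|w^i-AW_{j+1,i}|=O(\delta).
\end{equation}
The set $I\cap\Omega_{j+1}$ contributes only $O(\delta)$. If $j=0$, we take $A=\Id$. If $j\geq1$, then $I$ is $\rho_j$-short by Lemma \ref{cutoff}(ii), and so $I\subset Z_j$. There are two cases.

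If $I$ lies in a component $J$ of $\Omega_j$, then \eqref{mean} holds with $A=P_{J,i}(\inf_I\chi_j)$, by Lemma \ref{cutoff}(i).

Otherwise $\inf_I\chi_j=0$, and so $(\chi_j)_I\leq\delta$. We take $A=A_{j,i}(s)$ for some $s\in I$. By (c), $P_{J,i}(0)=A+O(\delta)$ for every component $J$ of $\Omega_j$ that meets $I$. This settles the integral over $I\cap\Omega_j$. On $I\setminus\Omega_j$, we have $w^i=W_{j,i}$; for $j\geq2$, this is because $\chi_{j-1}=1$ on $Z_j$. This set lies in $Z_j\setminus Z_{j+1}$, where (b) gives
$$
W_{j,i}=Ac'_{j,i}+O(\delta)=AW_{j+1,i}+O(\delta).
$$
This proves \eqref{mean} and the claim.

\medskip
\emph{Step 3: removing the remaining slow turning.} Write $\tau_j=\tau_{\rho_j}$. Its oscillation on a $\rho_j$-short interval is $O(\delta)$. By (G1), $b_{j,M}(s)=(s,0)$ for all $s$. Hence $W_{j+1,M}=u'_{\rho_j}$ and $A_{j,M}\tau_j=\tau_{j-1}$ on $Z_j$. The path
$$
\varphi_J(\xi)=P_{J,M}(\xi)\,\tau_j(s_J)\qquad(0\leq\xi\leq1)
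$$
is $C$-Lipschitz and runs from $\tau_{j-1}(s_J)$ to $\tau_j(s_J)$ in a shell $\Sigma=\{1/C\leq|v|\leq C\}$. We have $w^M=\tau_0$ off $\Omega_1$ and $w^M=\varphi_J(\chi_j)+O(\delta)$ on $J\setminus\Omega_{j+1}$.

For $j\geq2$, let $J^*$ be the component of $\Omega_{j-1}$ containing $J$. Changing $\varphi_J$ by $O(\delta)$ and enlarging $\Sigma$ slightly, we may assume that $\varphi_J(0)=\varphi_{J^*}(1)$. Put $o_J=\tau_0(s_J)$ if $j=1$, and $o_J=o_{J^*}$ if $j\geq2$.

For each $J$, choose a $C$-Lipschitz path in $\Sigma$ from $\varphi_J(1)$ to $o_J$. Since $\Sigma$ is a simply connected compact manifold, a $C$-Lipschitz map from the boundary of a square to $\Sigma$ extends over the square with a bounded Lipschitz constant. We thus obtain uniformly Lipschitz homotopies $\varphi_{J,t}$ in $\Sigma$, from $\varphi_J$ to the constant $o_J$, whose end $\varphi_{J,t}(1)$ follows the chosen path and which satisfy
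$$
\varphi_{J,t}(0)=o_J\quad(j=1),\qquad\varphi_{J,t}(0)=\varphi_{J^*,t}(1)\quad(j\geq2).
$$
Define $\omega_t=\tau_0$ off $\Omega_1$ and $\omega_t=\varphi_{J,t}(\chi_j)$ on $J\setminus\Omega_{j+1}$. This is a $C$-Lipschitz path in $L^\infty$, with $\omega_0=w^M+O(\delta)$ and $\omega_1=\tau_0+O(\delta)$.

We check that $m(\omega_t)\geq1/C$ in the same three cases as before. If $j=0$, then $(\omega_t)_I=(\tau_0)_I+O(\delta)$, and $\tau_0=u'_{\rho_0}$. If $I\subset J$, then $(\omega_t)_I=\varphi_{J,t}(\inf_I\chi_j)+O(\delta)$. In the remaining case, $(\omega_t)_I$ is within $O(\delta)$ of a value of $\tau_0$ if $j=1$. If $j\geq2$, it is within $O(\delta)$ of $\varphi_{J',t}(1)$, where $J'$ is the component of $\Omega_{j-1}$ containing $I$.

\medskip
\emph{Step 4: conclusion.} Sampling $\omega_t$ at spacing $\delta$, we obtain a finite sequence from $\gamma'$ to $\tau_0$. Its members are bounded by $C$ and have $m\geq1/C$, consecutive members differ by at most $C\delta$, and its length depends only on $L_0$ and $\delta$. These bounds survive weak$^*$ limits as $Y\to\infty$ along a subsequence. Since $|\tau_0'|\leq K/Y$, the last member of the limit sequence is a constant.

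Now fix $\delta$ so small that $C\delta\leq1/(2C)$. The segments between consecutive members then have $m\geq1/(2C)$. We join the final constant to $e_1$ within a shell. The resulting path has length bounded in terms of $L_0$, and we parametrize it with constant speed.
\end{proof}

\begin{corollary}\label{factor}
Let $F$ be an $L_0$-bi-Lipschitz homeomorphism of $\R^3$, and let $0<\varepsilon<1$. On any given line, $F$ agrees with a composition of at most $C(L_0)/\varepsilon$ homeomorphisms of $\R^3$ of the form $x\mapsto x+\phi(x)$, where $\phi$ is $\varepsilon$-Lipschitz.
\end{corollary}

\begin{proof}
We may assume that the line is $\ell$. Put $\gamma_t(s)=(1-t)F(0)+\int_0^sw_t$. The map $(\gamma_{t'}-\gamma_t)\circ\gamma_t^{-1}$ is $C_1^2|t-t'|$-Lipschitz on $\gamma_t(\R)$. By Kirszbraun's theorem, it extends to a map $\phi$ on $\R^3$ with the same constant, and then $\gamma_{t'}=(\mathrm{id}+\phi)\circ\gamma_t$. It remains to divide $[0,1]$ into intervals of length at most $\varepsilon/C_1^2$.
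\end{proof}

\section{The components of the line and of tame knots}

In this section, we prove the main theorems. The curves in Theorem \ref{path} do not have unit speed, and reparametrizing them would destroy the continuity in $L^\infty$. Instead we add length by fine zigzags, as in convex integration.

\begin{lemma}\label{speed}
Let $(w_t)_{0\leq t\leq1}$ be a continuous path in $L^\infty(\R,\R^3)$ with $|w_t|\leq1$ and $m(w_t)\geq c>0$. There is a continuous path $\tilde w_t$ with $|\tilde w_t|=1$ and $m(\tilde w_t)\geq c/2$, such that $\tilde w_t=w_t$ wherever $|w_t|=1$.
\end{lemma}

\begin{proof}
Choose unit vector functions $n_t\perp w_t$ that are continuous in $t$ in the $L^\infty$ norm, by transporting $n_0$ with shortest rotations over finitely many short time intervals. Put $h_t=(1-|w_t|^2)^{1/2}n_t$. We shall take $\tilde w_t=w_t+\varsigma h_t$, where $\varsigma:\R\to\{\pm1\}$ does not depend on $t$.

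Let $\kappa>0$ be small compared with $c$. Since the path $(w_t,h_t)$ is compact in $L^\infty$, we can divide $\R$ into finitely many measurable sets $E$, say $q$ of them, on each of which every $(w_t,h_t)$ has essential oscillation at most $\kappa$. We say that $E$ \emph{dominates} $I$ if $|I\cap E|\geq(1-\kappa)|I|$. For almost every $s\in E$, there is a least $n\geq0$ such that $E$ dominates all open intervals containing $s$ of length less than $2^{-n}$. Let $E_n$ be the set of points with this value of $n$. Alternating the sign on consecutive pieces of $E_n$ of equal small measure, we arrange that
$$
\Big|\int_{I\cap E_n}\varsigma\Big|\leq\kappa2^{-n}/q\qquad\text{for all intervals }I .
$$

If no set $E$ dominates the open interval $I$, then $I$ meets $E_n$ only when $2^{-n}\leq|I|$. Hence $|(\varsigma h_t)_I|\leq3\kappa$ and $|(\tilde w_t)_I|\geq c-3\kappa$. If $E$ dominates $I$, let $(w,h)$ be an essential value of $(w_t,h_t)$ on $E$. Then $w\perp h$ and $|w|\geq c$, so the component of $(\tilde w_t)_I$ in the direction of $w$ is at least $c-4\kappa$.
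\end{proof}

\begin{theorem}\label{main}
For $\gamma\in\CA$, the following are equivalent:
\begin{itemize}
\item[(1)] $\gamma$ lies in the component of the straight line in the BMO topology;
\item[(2)] $\gamma$ is joined to the straight line by a path $\gamma_t$ in $\CA$ such that $t\mapsto\gamma_t'$ is continuous in $L^\infty$;
\item[(3)] $\gamma$ extends to a bi-Lipschitz homeomorphism of $\R^3$;
\item[(4)] $\gamma(\R)$ is the image of a line under a quasiconformal homeomorphism of $\R^3$.
\end{itemize}
The chord-arc constants along the path in {\rm(2)} can be bounded in terms of the bi-Lipschitz constant in {\rm(3)}.
\end{theorem}

\begin{proof}
Condition (2) implies (1), because $d(\gamma,\tilde\gamma)\leq2\|\gamma'-\tilde\gamma'\|_\infty$. Proposition \ref{stable} shows that (1) implies (3). If (3) holds, we take $w_t$ from Theorem \ref{path} and apply Lemma \ref{speed} to $w_t/\|w_t\|_\infty$. This gives (2) and the last assertion.

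Clearly (3) implies (4). Conversely, let $F$ be quasiconformal with $F(\ell)=\gamma(\R)$. Then $\gamma^{-1}\circ F|_\ell$ is quasisymmetric, and it extends to a quasiconformal homeomorphism $\Psi$ of $\R^3$ by \cite{BA,Ah}. Thus $F\circ\Psi^{-1}$ is a quasiconformal extension of $\gamma$. By Tukia and V\"ais\"al\"a \cite{TV2}, a bi-Lipschitz map of a closed subset of $\R^3$ that has a quasiconformal extension to $\R^3$ also has a bi-Lipschitz one. This gives (3).
\end{proof}

\begin{remark}\label{fox}
The word ``quasiconformal'' cannot be dropped from (4). Fox's wild curve \cite{Fo} is an infinite chain of slip loops, and its finite truncations are unknotted. If the loops are taken to be geometrically shrinking copies of one polygonal piece, the truncations have bounded chord-arc constants. Insert them into a line, in widely separated unit balls. The resulting chord-arc curve is the image of a line under a homeomorphism of $\R^3$. If it satisfied (3), a limit of translates of the extension would flatten Fox's curve near its wild point, which is impossible.
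\end{remark}

We finally consider closed curves. Let $\mathbb S=\R/\Z$, and let $\CA(\mathbb S)$ be the set of unit-speed bi-Lipschitz embeddings $\gamma:\mathbb S\to\R^3$ with $\gamma(0)=0$. We regard them as periodic maps and use the same pseudo-distance $d$. In the definition of $m$, we now take only intervals with $|I|\leq1/2$. We call $\gamma$ \emph{bi-Lipschitz tame} if $\gamma(\mathbb S)$ is the image of a smooth knot under a bi-Lipschitz homeomorphism of $\R^3$.

\begin{theorem}\label{knots}
The bi-Lipschitz tame curves form a union of components of $\CA(\mathbb S)$ in the BMO topology. Two of them lie in the same component if and only if they have the same oriented knot type. In that case, they are joined by a path in $\CA(\mathbb S)$ whose tangents are continuous in $L^\infty$.
\end{theorem}

\begin{proof}
We first adapt Proposition \ref{stable}. After rotating $\tilde\gamma$, we may assume that the mean of $\Theta$ over a period is within $\varepsilon$ of $\Id$, and that $\Theta$ is periodic, at the cost of a constant factor in $\varepsilon$. The map $\gamma^{-1}$ has a Lipschitz extension $\pi$, with values in $\mathbb S$, to the $r_0$-neighborhood of the curve, where $r_0=r_0(L)$. We define $E$ there as before. At distances between $r_0/2$ and $r_0$ from the curve, the same estimates show that $E-\mathrm{id}$ and its derivative are $O(\varepsilon)$. Cutting off $E-\mathrm{id}$ there, we get an orientation-preserving bi-Lipschitz homeomorphism taking $\gamma$ to $\tilde\gamma$. Hence tameness and the oriented knot type are constant on components.

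Smooth knots of the same oriented type are smoothly isotopic, and the isotopy can be normalized to have unit speed. It therefore remains to join each bi-Lipschitz tame $\gamma$ to a smooth curve in $\CA(\mathbb S)$.

Such a $\gamma$ is the core of a bi-Lipschitz embedding $F_0$ of $\mathbb S\times\{|z|<1\}$. For a small dyadic $Y$, the constructions of Sections 4 and 5 and of Steps 1--3 of Theorem \ref{path} take place in a thin neighborhood of the core. We perform them with the dyadic intervals and small Whitney cubes of $\mathbb S\times\R^2$, and with $0\leq y\leq Y$. They give a finite sequence of periodic functions from $\gamma'$ to the derivative of the smooth knot $u_{\rho_0}$, with $m\geq1/C$ and steps $O(\delta)$. Off the set $\Omega_1$, which has measure at most $\delta$ in $\mathbb S$, each member equals the derivative of a closed curve. Its mean is therefore $O(\delta)$, and we subtract it. For small $\delta$, linear interpolation gives a path of closed bi-Lipschitz curves. We continue it, by smooth reparametrization and scaling, to a smooth unit-speed curve. Let $w_t$ be the derivatives along the whole path, divided by their $L^\infty$ norms, and let $m(w_t)\geq c$.

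The proof of Lemma \ref{speed} on $\mathbb S$ gives unit vector functions $\tilde w_t$ with $m(\tilde w_t)\geq c/2$ and with mean of length at most $3\kappa$. To make the mean zero, we consider the convex function
$$
\Phi_t(p)=\int_{\mathbb S}|\tilde w_t-p|\qquad(p\in\R^3).
$$
Its gradient at $0$ has length at most $3\kappa$, and its third derivatives are bounded on $|p|\leq1/2$. Let $e$ be a unit vector, and put $f(s)=\int_s^{s+1/2}\tilde w_t$. Since $|f(s)+f(s+1/2)|\leq3\kappa$, there is $s$ with $|f(s)\cdot e|\leq2\kappa$. On the other hand, $|f(s)|\geq c/4$. So for small $\kappa$, the Hessian of $\Phi_t$ at $0$ in the direction $e$ is
$$
\int_{\mathbb S}|\tilde w_t-(\tilde w_t\cdot e)e|^2\geq(c/8)^2 .
$$
Hence, for small $\kappa$, $\Phi_t$ has a unique minimum point $p_t=O(\kappa/c^2)$. It is continuous in $t$ and vanishes at both ends of the path. The functions $(\tilde w_t-p_t)/|\tilde w_t-p_t|$ have unit length, mean zero and $m\geq c/4$. Their primitives form the required path.
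\end{proof}

\end{document}
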